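# Fisher–KPP fronts in random and time-dependent media: all speeds, uniqueness, and exact basins of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a\ge0$ be a stationary ergodic process with mean $\hat a\in(0,\infty)$. We prove that $u_t=u_{xx}+a(t)u(1-u)$ has exactly one random front, up to translation, for each mean speed $c\ge2\sqrt{\hat a}$, and no other random front. We determine the basin of attraction of every front, including the critical one. The fronts have bounded width if and only if the least mean of $a$ is positive. This answers two questions of Salako and Shen. The results follow from deterministic theorems for coefficients with a Cesàro mean. The main tool is a quantitative bound on the crossing of two monotone solutions.

## 1. Introduction

### 1.1 Setting

We study
$$u_t=u_{xx}+a(t)u(1-u),\qquad x\in\mathbb R,\tag{1}$$
where $a:\mathbb R\to[0,\infty)$ is continuous. Put $A(s,t)=\int_s^ta$. Our standing assumption is
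$$A(0,t)/t\to\hat a\in(0,\infty)\quad\text{as }t\to\pm\infty.\tag{M}$$
Define
$$\lambda=\sqrt{\hat a},\qquad c(\mu)=\mu+\frac{\hat a}{\mu},\qquad \underline a=\liminf_{t-s\to\infty}\frac{A(s,t)}{t-s}\in[0,\hat a],$$
and let $\overline a$ be the corresponding upper limit. The function $c(\cdot)$ is a decreasing bijection from $(0,\lambda]$ onto $[2\lambda,\infty)$.

Unless stated otherwise, data and solutions take values in $[0,1]$. Write $S_{s,t}\phi$ for the solution at time $t$ with measurable datum $\phi$ at time $s$. Set
$$X_u(t)=\sup\{x:u(t,x)\ge\tfrac12\},\qquad d(f,\psi)=\inf_{h\in\mathbb R}\|f-\psi(\cdot+h)\|_\infty .$$

A *front* is an entire solution with $u(t,-\infty)=1$ and $u(t,+\infty)=0$ for each $t$. It is a *transition front* if $u(t,X_u(t)+\cdot)$ attains these limits uniformly in $t$. Its *mean speed* is $\lim_{|t|\to\infty}X_u(t)/t$, when this exists. Its *least mean speed* is $\liminf_{t-s\to\infty}(X_u(t)-X_u(s))/(t-s)$.

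In the *random case*, $a(t)=a(\theta_t\omega)$ has continuous paths, $(\Omega,\mathcal F,\mathbb P,\theta_t)$ is an ergodic metric dynamical system, and $0<\hat a=\mathbb Ea<\infty$. Then (M) holds almost surely and $\underline a$ is deterministic. A *random front* is a measurable function $U(x,\omega)$ such that, for almost every $\omega$, some front $u$ has $u(t,\cdot)$ equal to a translate of $U(\cdot,\theta_t\omega)$ for every $t$. We assume no monotonicity, uniformity or integrability.

### 1.2 Previous results

Nadin and Rossi [NR] treated bounded, uniformly positive coefficients. They constructed transition fronts, and random ones, with every least mean speed above $2\sqrt{\underline a}$, and excluded least mean speeds below this value. Shen [Sh3] proved stability results for such fronts.

The strongest results I know in the general ergodic case are those of Salako and Shen [SS, Theorems 3.1, 3.2, 4.1]. Assuming $0<\underline a\le\overline a<\infty$, they prove the following.

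- For $0<\mu<\sqrt{\underline a}$ there is a random transition front with mean speed $c(\mu)$. It attracts front-like data asymptotically equivalent to it at $+\infty$.
- There is a critical random transition front, with least mean speed $2\sqrt{\underline a}$ and mean speed somewhere in $[2\sqrt{\hat a},c(\sqrt{\underline a})]$.
- Every monotone random transition front has mean speed at least $2\sqrt{\hat a}$.

They ask whether the critical mean speed is $2\sqrt{\hat a}$, and whether the remaining speeds up to $c(\sqrt{\underline a})$ occur [SS, Remark 3.1]. They also propose the case where only $0<\hat a<\infty$ is assumed. The gap in speeds, already noted in [NR], is present whenever $\underline a<\hat a$.

More is known for special coefficients. For constant $a$, Bramson [Br] found the basins of attraction of the waves, and Guo, Wang and Zhou [GWZ] recently classified all entire solutions. Shen [Sh2] treated uniquely ergodic coefficients, for which $\underline a=\hat a$. Hamel and Rossi [HR] treated coefficients with limits at $\pm\infty$. Related work on branching random walks in time-random environments concerns finite-mean fixed points [HZ], derivative martingales [HL], and tightness of the maximum [Kr].

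### 1.3 New results

Theorems 1–3 are deterministic and assume (M).

**Theorem 1 (existence).** For each $\mu\in(0,\lambda]$ there is a front $u_\mu$ with $\partial_xu_\mu<0$ and mean speed $c(\mu)$. If $\underline a>0$, it is a transition front with least mean speed $m+\underline a/m$, where $m=\min(\mu,\sqrt{\underline a})$. If $\underline a=0$, equation (1) has no transition front.

**Theorem 2 (uniqueness).** Let $u\not\equiv0$ be an entire solution. Suppose that, for some $c\in\mathbb R$,
$$X_u(t)\le ct+o(|t|)\quad\text{as }t\to\pm\infty .$$
Then $c=c(\mu)$ for some $\mu\in(0,\lambda]$, and $u$ is a spatial translate of $u_\mu$.

For $\mu\in(0,\lambda]$ consider the following form of Bramson's conditions on a datum $\phi$:
$$\liminf_{x\to-\infty}\int_x^{x+N}\phi>0\ \text{ for some }N>0,\qquad \lim_{x\to\infty}\min\Big\{\lambda,-\frac1x\log\int_x^\infty\phi\Big\}=\mu.\tag{$C_\mu$}$$

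**Theorem 3 (attraction).** Let $\mu\in(0,\lambda]$.

(a) $d(S_{-T,0}\phi,u_\mu(0))\to0$ as $T\to\infty$ if and only if $(C_\mu)$ holds.

(b) If $\underline a>0$ and $(C_\mu)$ holds, then $d(S_{0,t}\phi,u_\mu(t))\to0$ as $t\to\infty$.

(c) Let $\mu<\lambda$. If a bounded $\phi\ge0$ satisfies the first condition in $(C_\mu)$ and $\phi(x)/u_\mu(0,x)\to1$ as $x\to\infty$, then $\|S_{0,t}\phi/u_\mu(t)-1\|_\infty\to0$.

**Theorem 4 (classification of random fronts).** In the random case the following hold.

(a) For each $\mu\in(0,\lambda]$ there is a random front $U_\mu$ with mean speed $c(\mu)$. Every random front is almost surely a translate of $U_\mu$ for one deterministic $\mu$.

(b) These fronts are all transition fronts if $\underline a>0$. None is if $\underline a=0$.

(c) A deterministic datum $\phi$ satisfies $d(S_{0,t}\phi,U_\mu(\cdot,\theta_t\omega))\to0$ in probability if and only if $(C_\mu)$ holds. If $\underline a>0$, the convergence is then almost sure.

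The critical front of [SS] is the limit of the centred functions $S_{-T,0}1_{(-\infty,0]}$. By Theorem 3(a) it is $U_\lambda$, so its mean speed is $2\sqrt{\hat a}$. Thus both questions in [SS, Remark 3.1] have affirmative answers. When $0<\underline a<\hat a$, a continuum of distinct fronts shares the minimal least mean speed. Theorem 3(c) extends [SS, Theorem 4.1] from $\mu<\sqrt{\underline a}$ to $\mu<\sqrt{\hat a}$.

Theorem 4 also covers the Itô equation $du=(u_{xx}+u(1-u))dt+\sigma u\,dW_t$ with $b=1-\sigma^2/2>0$. As noted in [SS], division by the stationary solution
$$a(t)=\frac{d}{dt}\log\int_{-\infty}^te^{bs+\sigma W_s}ds$$
reduces it to (1). Here $\hat a=b$.

When $\underline a=0$, we do not claim almost sure forward convergence for all data satisfying $(C_\mu)$.

## 2. Preliminaries

Let $g_T(x)=(4\pi T)^{-1/2}e^{-x^2/4T}$ and $L_{s,t}\phi=e^{A(s,t)}g_{t-s}*\phi$. We omit $s,t$ when they are clear. On bounded nonnegative data, $S$ preserves order, commutes with translations, and satisfies
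$$S(\phi+\psi)\le S\phi+L\psi,\qquad S(k\phi)\le kS\phi\quad(k\ge1).\tag{2}$$
These facts follow from the comparison principle. Comparing with a spatially constant solution and using (2), we get
$$\phi\ge\beta>0\text{ on }J\quad\Longrightarrow\quad S_{s,t}\phi\ge1-\beta^{-1}e^{-A(s,t)}-L_{s,t}1_{\mathbb R\setminus J}.\tag{3}$$
By the strong maximum principle, an entire solution other than $0$ and $1$ takes values in $(0,1)$.

We use one family of subsolutions. Given $\gamma\in\mathbb R$ and $\varepsilon>0$, put $k=\gamma^2/4+\varepsilon^2$. Let $\eta(z)=\eta_0e^{-\gamma z/2}\cos\varepsilon z$ for $|z|\le\pi/(2\varepsilon)$ and $\eta=0$ elsewhere, with $\eta_0>0$ so small that $\eta\le1$. Set
$$\underline u(r,x)=\frac{\eta(x-y-\gamma(r-s))}{1+q(r)},\qquad q(r)=q(s)e^{k(r-s)-A(s,r)}+k\int_s^re^{k(r-\tau)-A(\tau,r)}d\tau,\tag{4}$$
where $q(s)\ge0$. Then $q'=(k-a)q+k$, and $\eta''+\gamma\eta'=-k\eta$ where $\eta>0$. On that set,
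$$\underline u_r-\underline u_{xx}=a\,\frac q{1+q}\,\underline u\le a\underline u(1-\underline u).$$
So $\underline u$ is a subsolution.

A *sequence of windows* is a sequence of intervals $[s_n,t_n]$ with $T_n=t_n-s_n\to\infty$ and $t_n=O(T_n)$. We often suppress $n$. By (M),
$$A(r,r')=\hat a(r'-r)+o(T)\quad\text{uniformly for }r,r'\in[s,t].$$
Write $\kappa_\phi(y)=-\log\int_y^{y+1}\phi\in[0,\infty]$.

**Lemma 5 (growth).** On a sequence of windows, $S\phi_n(x_n)\to1$ whenever there are $y_n$ with
$$\limsup\frac1T\Big(\kappa_{\phi_n}(y_n)+\frac{(x_n-y_n)^2}{4T}\Big)<\hat a .$$

*Proof.* Put $\kappa=\kappa_{\phi_n}(y_n)$, $s'=s+1$ and $t'=t-\varepsilon T$. For $z\in J=[x_n-3\lambda\varepsilon T,x_n+3\lambda\varepsilon T]$, let $\gamma=(z-y_n)/(t'-s')$. Fix $\varepsilon$ small. For large $n$ and all $z\in J$, the number $\gamma$ is bounded and $\kappa+(k-\hat a)(t'-s')\le0$.

Since $S_{s,s'}\phi_n\ge g_1*\phi_n$, we have $S_{s,s'}\phi_n\ge e^{-\kappa}\eta(\cdot-y_n)$ for some $\eta_0$ independent of $n$ and $z$. Use (4) from time $s'$ with $q(s')=e^\kappa$. Then $q(t')\le e^{o(T)}$, so $S_{s,t'}\phi_n\ge e^{-o(T)}$ uniformly on $J$. Now (3) on $[t',t]$ gives
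$$S\phi_n(x_n)\ge1-e^{-\hat a\varepsilon T+o(T)}-e^{(1-9/4)\hat a\varepsilon T+o(T)}\to1.\qquad\square$$

## 3. A crossing inequality

Part (a) of the next lemma is classical [KPP, Mc, Br]. Part (b) is the main tool of this paper.

**Lemma 6.** Let $u,v$ solve (1) on $[s,t]$. Put $T=t-s$, $A=A(s,t)$ and $w=v-u$, and let $x<y$.

(a) If $w(t,x)>0>w(t,y)$, then $w(s,x')>0>w(s,y')$ for some $x'<y'$.

(b) Suppose $u(s)$ and $v(s)$ are nonincreasing. There are nonnegative measures $\pi,\pi'$ of mass at most one, with
$$\pi(dx')\le e^Ag_T(x-x')v(s,x')\,dx',\qquad \pi'(dy')\le e^Ag_T(y-y')u(s,y')\,dy',$$
such that
$$w_+(t,x)\,w_-(t,y)\le\frac{y-x}{2T}\iint(y'-x')_+\,\pi(dx')\,\pi'(dy').$$

*Proof.* Let $B,B'$ be independent Brownian motions with generator $\partial_x^2$, started at $x,y$. Put $V(r,z)=a(t-r)(u+v)(t-r,z)$. Since $w_t=w_{xx}+a(1-u-v)w$, the Feynman–Kac formula shows that
$$w(t-r,B_r)\exp\Big(A(t-r,t)-\int_0^rV(\tau,B_\tau)d\tau\Big),\qquad0\le r\le T,$$
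is a bounded martingale. Stopping at its first zero represents $w_+(t,x)$ using only paths along which $w>0$ for $r<T$. Likewise $w_-(t,y)$ uses only paths $B'$ along which $w<0$. Two such paths cannot meet. Let $\mathcal N=\{B_r<B'_r\text{ for all }r\le T\}$. Dropping the factor $e^{-\int V(r,B'_r)dr}\le1$, we obtain
$$w_+(t,x)w_-(t,y)\le e^{2A}\,\mathbf E\Big[w_+(s,B_T)w_-(s,B'_T)\,e^{-\int_0^TV(r,B_r\wedge B'_r)dr};\ \mathcal N\Big].\tag{5}$$
This proves (a). We prove (b) in three steps.

*Step 1: bridges above a barrier.* Let $r_k=kT/N$ and fix $\xi_1,\dots,\xi_{N-1}\in[-\infty,\infty)$. For a path $\Gamma$ put
$$J(\Gamma)=\prod_{k=1}^{N-1}1\{\Gamma_{r_k}\ge\xi_k\}.$$
Let $F_k(z,b)>0$ be the probability that the Brownian bridge from $(r_k,z)$ to $(T,b)$ satisfies the constraints with indices greater than $k$. We claim:

- $F_k(\cdot,b)$ is log-concave;
- $F_k(z,b')/F_k(z,b)$ is nonincreasing in $z$ when $b<b'$.

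Both hold for $F_{N-1}=1$. Put $\alpha=(T-r_k)/(T-r_{k-1})$. The Markov property gives
$$F_{k-1}(z,b)=G(\alpha z+(1-\alpha)b,\,b),\qquad G(\cdot,b)=g_{\alpha T/N}*\big(1_{[\xi_k,\infty)}F_k(\cdot,b)\big).$$
Convolution preserves log-concavity [Pr]. Gaussian convolution also preserves monotone ratios, because the Gaussian kernel is totally positive of order two. So $G$ has both properties. With $p=\alpha z+(1-\alpha)b$ and $p'=\alpha z+(1-\alpha)b'$,
$$\frac{F_{k-1}(z,b')}{F_{k-1}(z,b)}=\frac{G(p',b')}{G(p',b)}\cdot\frac{G(p',b)}{G(p,b)}.$$
The first factor is nonincreasing in $z$ by the ratio property, and the second by log-concavity. The claim follows by downward induction. In particular,
$$F_0(x,y')F_0(y,x')\ge F_0(x,x')F_0(y,y')\qquad(x'<y').$$

*Step 2: exchanging paths.* Let $\mathbf E'$ denote expectation given $B_T=x'$ and $B'_T=y'$, where $x'<y'$. As in Karlin–McGregor [KM], exchange the paths after their first meeting. This preserves their unconditioned law and the quantity $J(B)J(B')=J(B\wedge B')$. Paths with reversed endpoints must meet. Hence
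$$\mathbf E'[J(B\wedge B');\mathcal N^c]=\frac{g_T(x-y')g_T(y-x')}{g_T(x-x')g_T(y-y')}\,F_0(x,y')F_0(y,x').$$
The Gaussian ratio equals $e^{-(y-x)(y'-x')/2T}$. By Step 1,
$$\mathbf E'[J(B\wedge B');\mathcal N]\le\frac{(y-x)(y'-x')_+}{2T}\,\mathbf E'[J(B\wedge B')].\tag{6}$$
This is trivially true also when $x'\ge y'$ or some $\xi_k=+\infty$.

*Step 3: a random barrier.* The function $V(r,\cdot)$ is nonincreasing. We may therefore choose the $\xi_k\in[-\infty,\infty]$ at random, independently, with
$$\Pr(\xi_k\le z)=e^{-(T/N)V(r_k,z)}.$$
Average (6) over the barrier and let $N\to\infty$. By dominated convergence, (6) holds with $J(B\wedge B')$ replaced by $\exp(-\int_0^TV(r,B_r\wedge B'_r)dr)$.

Insert this in (5). Use $w_+\le v$, $w_-\le u$ and, by monotonicity,
$$V(r,B_r\wedge B'_r)\ge a(t-r)\big[v(t-r,B_r)+u(t-r,B'_r)\big].$$
This gives (b) with
$$\pi(dx')=e^A\,\mathbf E\big[v(s,B_T)e^{-\int_0^Ta(t-r)v(t-r,B_r)dr};\,B_T\in dx'\big],$$
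and with $\pi'$ defined in the same way from $u$ and $B'$. By Feynman–Kac, their masses are $v(t,x)$ and $u(t,y)$. $\square$

Write $f\succeq\psi$, and say that $f$ is *steeper* than $\psi$, if there are no $h$ and $x<y$ with $f(x)<\psi(x+h)$ and $f(y)>\psi(y+h)$. This relation is preserved by pointwise limits and, by Lemma 6(a), by $S$.

A *profile* is a decreasing homeomorphism $\mathbb R\to(0,1)$. If $\psi$ is a profile, letting $h\to0$ from either side gives
$$f\succeq\psi,\ \ f(0)=\psi(0)\quad\Longrightarrow\quad f\ge\psi\text{ on }(-\infty,0],\quad f\le\psi\text{ on }[0,\infty).\tag{7}$$

## 4. Proof of Theorem 1

Put $\zeta_\mu(t)=\mu t+A(0,t)/\mu$ and $E_\mu(t,x)=e^{-\mu(x-\zeta_\mu(t))}$. Then $L_{s,t}E_\mu(s)=E_\mu(t)$.

**Step 1: construction for $\mu<\lambda$.** We use the approximation of [SS] with an estimate modelled on $L^p$ bounds for additive martingales of branching processes.

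The solutions $u^s(t)=S_{s,t}\min(1,E_\mu(s))$ lie below $\min(1,E_\mu)$. They therefore decrease, as $s\to-\infty$, to an entire solution $u_\mu$ that is nonincreasing in $x$.

Choose $p\in(1,2]$ with $p\mu^2<\hat a$. A direct computation gives
$$L_{r,t}\big(E_\mu(r)^p\big)=\rho(r,t)E_\mu(t)^p,\qquad\rho(r,t)=e^{-(p-1)[A(r,t)-p\mu^2(t-r)]}.$$
Duhamel's formula reads
$$E_\mu(t)-u^s(t)=L_{s,t}(E_\mu(s)-1)_++\int_s^ta(r)L_{r,t}\big(u^s(r)^2\big)dr.$$
Both $(E_\mu-1)_+$ and $(u^s)^2$ are at most $E_\mu^p$, and $\rho(s,t)\to0$ as $s\to-\infty$. Hence
$$E_\mu-K(t)E_\mu^p\le u_\mu\le E_\mu,\tag{8}$$
where
$$K(t)=\int_{-\infty}^ta(r)\rho(r,t)\,dr=\frac1{p-1}+p\mu^2\int_{-\infty}^t\rho(r,t)\,dr .$$
For each $\varepsilon>0$, (M) gives $A(r,t)\ge(\hat a-\varepsilon)(t-r)-2\varepsilon|t|-C_\varepsilon$ for $r\le t$. So $1\le K(t)\le Ce^{o(|t|)}$. By (8) and monotonicity,
$$u_\mu(t,x)\ge\beta(t)\min(1,E_\mu(t,x)),\qquad\beta(t)=\tfrac12(2K(t))^{-1/(p-1)}=e^{-o(|t|)}.\tag{9}$$

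Now (3) gives $u_\mu(t,-\infty)\ge1-\beta(s)^{-1}e^{-A(s,t)}$, which tends to $1$ as $s\to-\infty$. Thus $u_\mu$ is a front, and $\partial_xu_\mu<0$ by the strong maximum principle. By (2), $u_\mu(t,x-h)\le e^{\mu h}u_\mu(t,x)$ for $h\ge0$. Hence $|\partial_xu_\mu|\le\mu$.

From now on write
$$Z_\mu=X_{u_\mu},\qquad\Phi_\mu(t,x)=u_\mu(t,Z_\mu(t)+x).$$
By (8), $Z_\mu\le\zeta_\mu+\mu^{-1}\log2$. By (9) and Lemma 5, $Z_\mu(t)\ge\zeta_\mu(t-\varepsilon|t|)$ for each $\varepsilon\in(0,1)$ and large $|t|$. So the mean speed is $c(\mu)$.

**Step 2: the critical front.** The use of steepness here follows [Sh1, Na, SS]. For $\nu<\mu<\lambda$ we have $\min(1,e^{-\mu x})\succeq\min(1,e^{-\nu x})$, and therefore $u_\mu(t)\succeq u_\nu(t)$.

By parabolic estimates, $u_\mu(t,x+Z_\mu(0))$ converges locally uniformly along a sequence $\mu\uparrow\lambda$ to an entire solution $u_\lambda$. Since $u_\lambda(0,0)=1/2$, we have $0<u_\lambda<1$. Also $u_\lambda(t)\succeq u_\nu(t)$, so (7) shows that $u_\lambda$ is a front. Again $\partial_xu_\lambda<0$. By (7), $\Phi_\mu(t,x)$ is monotone in $\mu$, so $\Phi_\lambda=\lim_{\mu\uparrow\lambda}\Phi_\mu$.

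For $\nu<\mu\le\lambda$, (7) gives $\Phi_\mu(s)\le2\Phi_\nu(s)$. Evolving this inequality by (2) and using $u_\nu\le E_\nu$, we obtain
$$Z_\mu(t)-Z_\mu(s)\le\zeta_\nu(t)-Z_\nu(s)+\nu^{-1}\log4\qquad(s<t).\tag{10}$$
Take $\mu=\lambda$ and either $s=0$ or $t=0$, and let $\nu\uparrow\lambda$. This gives $\limsup_{|t|\to\infty}Z_\lambda(t)/t\le2\lambda$. Lemma 5 on $[0,T]$ and $[-T,0]$ gives the matching lower bound.

**Step 3: the case $\underline a>0$.** For each $b<\underline a$ we have $A(s,t)\ge b(t-s)-C_b$ for all $s\le t$.

First let $\mu^2<\underline a$, and choose $p$ with $p\mu^2<\underline a$. Then $K$ is bounded, so $\beta\ge\beta_0>0$. Given $N>0$ and $t$, choose $s$ with $A(s,t)=N$. Both $t-s$ and $\zeta_\mu(t)-\zeta_\mu(s)$ are bounded independently of $t$. By (3) and (9),
$$\liminf_{x\to-\infty}\ \inf_t\,u_\mu(t,\zeta_\mu(t)+x)\ge1-\beta_0^{-1}e^{-N}.$$
Since $N$ is arbitrary and $u_\mu\le E_\mu$, the solution $u_\mu$ is a transition front and $Z_\mu-\zeta_\mu$ is bounded. Its least mean speed is therefore $\mu+\underline a/\mu$.

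For $\mu\ge\sqrt{\underline a}$, steepness and (7) show that $u_\mu$ is also a transition front. Letting $\nu\uparrow\sqrt{\underline a}$ in (10) bounds its least mean speed above by $2\sqrt{\underline a}$.

For the lower bound take $0<\gamma<2\sqrt{\underline a}$. Use (4) with $k<\underline a$, $q(s)=1$ and $y=Z_\mu(s)-\pi/(2\varepsilon)$. Then $q$ is bounded independently of $s$. So $u_\mu(t,y+\gamma(t-s))$ is bounded below by a positive constant, and $Z_\mu(t)-Z_\mu(s)\ge\gamma(t-s)-C$.

**Step 4: the case $\underline a=0$.** Now $\inf_sA(s,s+T)=0$ for every $T$. Every entire solution satisfies
$$0\le u(s+T)-g_T*u(s)\le A(s,s+T)/4,$$
and $g_T*u(s)$ has Lipschitz constant at most $T^{-1/2}$. Thus, at suitable times, $u$ is arbitrarily close to functions with arbitrarily small Lipschitz constant. It cannot be a transition front. $\square$

## 5. Active slopes determine the shape

Fix a sequence of windows and data $\phi_n$, and put $f_n=S_{s_n,t_n}\phi_n$. Call $m\in\mathbb R$ an *active slope* if, along a subsequence, there are points $y_n$ with
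$$y_n=-2mT+o(T),\qquad\kappa_{\phi_n}(y_n)\le(\hat a-m^2)T+o(T).$$
Let $\Sigma\subset[-\lambda,\lambda]$ be the set of active slopes. It records which parts of the data can affect $f_n$ near the origin.

Since $\mu(c(\mu)-2m)=\hat a-m^2+(m-\mu)^2$, we have
$$\kappa_{\phi_n}(y)\ge\mu(y+c(\mu)T)-o(T)\ \text{ whenever }y=O(T)\quad\Longrightarrow\quad\Sigma\subset\{\mu\}.\tag{11}$$
For example, let $\nu<\lambda$ and $h_n=o(T)$. Then $\Phi_\nu(t_n,\cdot+h_n)$ evolves from the datum
$$u_\nu(s_n,y+Z_\nu(t_n)+h_n)\le e^{-\nu(y+c(\nu)T)+o(T)},\tag{12}$$
where the error is independent of $y$. So its only possible active slope is $\nu$.

**Lemma 7.** (a) If a closed set $M\subset\mathbb R$ is disjoint from $\Sigma$ and $x_n=o(T)$, then $L(\phi_n1_{-2TM})(x_n)\to0$.

(b) Let $\tilde\phi_n$ be other data on the same windows, with associated $\tilde f_n$ and $\tilde\Sigma$. Suppose $\Sigma\subset(m,\infty)$ and $\tilde\Sigma\subset(-\infty,m)$. If $x_n<y_n$ are both $o(T)$, then
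$$\limsup\ \min\{\tilde f_n(x_n)-f_n(x_n),\ f_n(y_n)-\tilde f_n(y_n)\}\le0 .$$

*Proof.* (a) The region $|y|>3\lambda T$ contributes at most $e^{-5\hat aT/4+o(T)}$. Cover the rest of $-2TM$ by $O(T)$ unit intervals that meet it. An interval $[y,y+1]$ contributes at most
$$\exp\big(\hat aT-y^2/4T-\kappa_{\phi_n}(y)+o(T)\big).$$
If the sum does not tend to zero, then along a subsequence one term is at least $e^{-o(T)}$. A limit point of the corresponding numbers $-y/2T$ lies in $M\cap\Sigma$, a contradiction.

(b) Replace $\phi_n$ by $\phi_n1_{(-\infty,-2mT)}$ and $\tilde\phi_n$ by $\tilde\phi_n1_{(-2mT,\infty)}$. By (a) and (2), this changes the four values by $o(1)$. For the new data, the minimum is nonpositive by Lemma 6(a). $\square$

We need two elementary observations.

*Sliding.* Let $\psi$ be a profile. If $\sup f>\varepsilon$, $\inf f<1-\varepsilon$ and $d(f,\psi)>\varepsilon$, then there are $x,y,h$ with
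$$f(x)-\psi(x+h)>\varepsilon,\qquad\psi(y+h)-f(y)>\varepsilon.\tag{13}$$
Indeed, the set of $h$ admitting such an $x$ and the set of $h$ admitting such a $y$ are open and nonempty. They cover $\mathbb R$, so they intersect.

*Sharpness.* Call a sequence of functions *sharp* if, for each $\delta>0$, it tends uniformly to $1$ on $(-\infty,-\delta T]$ and to $0$ on $[\delta T,\infty)$. If sharp sequences $f_n,\psi_n$ satisfy (13) with a fixed $\varepsilon$, then $x_n,y_n,h_n=o(T)$. This is because $x_n$ and $y_n+h_n$ are at most $o(T)$, while $x_n+h_n$ and $y_n$ are at least $-o(T)$.

For the rest of this section assume
$$t_n\text{ is constant, or }\underline a>0.\tag{14}$$
Then $\Phi_\nu(t_n)$ is sharp for each $\nu\in(0,\lambda]$. So is
$$H_n=S_{s_n,t_n}1_{(-\infty,-2\lambda T)},$$
by Lemma 5 and the bound $1_{\{y<-2\lambda T\}}\le e^{-\lambda(y+2\lambda T)}$. Moreover $H_n\succeq S_{s_n,t_n}\phi$ for every datum $\phi$.

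**Lemma 8.** For $\mu\in(0,\lambda]$,
$$\lim_{\nu\to\mu}\ \sup_n\,d(\Phi_\nu(t_n),\Phi_\mu(t_n))=0,\qquad\lim_{n\to\infty}d(H_n,\Phi_\lambda(t_n))=0 .$$

*Proof.* Let $u,v$ be translates of $u_\nu,u_{\nu'}$, where $\nu<\nu'<\lambda$. Apply Lemma 6(b) with $t,x,y$ fixed and $s\to-\infty$. By (8), the densities of $\pi$ and $\pi'$ are at most $Cg_T(x'-x+2\nu'T)$ and $Cg_T(y'-y+2\nu T)$. Also
$$(y'-x')_+\le2(\nu'-\nu)T+|x'+2\nu'T|+|y'+2\nu T|.\tag{15}$$
The last two terms have integrals $O(\sqrt T)$. Consequently
$$(v-u)_+(t,x)\,(u-v)_+(t,y)\le(\nu'-\nu)(y-x)\qquad(x<y).\tag{16}$$
By passing to the limit, (16) also holds for $\nu'=\lambda$.

Fix $\varepsilon\in(0,1/2)$. By (14) and (7), there is $W$ such that, for all $n$ and all $\nu\in[\mu/2,\lambda]$,
$$\Phi_\nu(t_n,x)<1-\varepsilon,\quad\Phi_\nu(t_n,y)>\varepsilon\quad\Longrightarrow\quad y-x\le W.$$
Suppose $\mu/2\le\nu<\nu'$ and $d(\Phi_{\nu'}(t_n),\Phi_\nu(t_n))>\varepsilon$. Sliding gives (13), and steepness forces $x<y$. Then (16) gives $\varepsilon^2\le(\nu'-\nu)W$. This proves the first assertion.

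For the second, take $\mu=\lambda$ and $\nu\in[\lambda/2,\lambda)$. Suppose $d(H_n,\Phi_\nu(t_n))>\varepsilon$ along a subsequence. We obtain (13) with $0<y_n-x_n\le W$ and $x_n,y_n,h_n=o(T)$. Apply Lemma 6(b) on $[s_n,t_n]$. By (12) and the exponential bound on the datum of $H_n$, the densities of $\pi,\pi'$ are at most
$$e^{o(T)}g_T(x'-x_n+2\lambda T),\qquad e^{o(T)}g_T(y'-y_n+2\nu T).$$
Their masses are at most one. Splitting at distance $\delta T$ from the centres, with $\delta$ arbitrary, therefore gives
$$\int|x'+2\lambda T|\,d\pi+\int|y'+2\nu T|\,d\pi'=o(T).$$
By (15), $\varepsilon^2\le(\lambda-\nu)W$. Hence $\limsup_nd(H_n,\Phi_\nu(t_n))\le\varepsilon$ for $\nu$ close to $\lambda$. The first assertion and the triangle inequality finish the proof. $\square$

**Proposition 9.** Assume (14) and $\Sigma\subset\{\mu\}$, where $\mu\in(0,\lambda]$. For no $\varepsilon\in(0,1)$ can $f_n$ and $\psi=\Phi_\mu(t_n)$ satisfy (13) along a subsequence with $x_n,y_n,h_n=o(T)$. In particular, if $f_n$ is sharp, then $d(f_n,\Phi_\mu(t_n))\to0$.

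*Proof.* Suppose that (13) holds in this way. If $\psi_n$ is sharp and $d(\psi_n,\Phi_\mu(t_n))<\varepsilon/2$, then (13) also holds for $f_n,\psi_n$, with $\varepsilon/2$ in place of $\varepsilon$ and another shift of size $o(T)$. Lemma 8 permits each of the following choices of $\psi_n$. After passing to a subsequence, one of three cases occurs.

- If $y_n<x_n$, take $\psi_n=\Phi_\nu(t_n)$ with $\nu$ slightly below $\mu$. This contradicts Lemma 7(b) and (12).
- If $x_n<y_n$ and $\mu<\lambda$, take $\nu$ slightly above $\mu$. This contradicts Lemma 7(b) with the roles reversed.
- If $x_n<y_n$ and $\mu=\lambda$, take $\psi_n=H_n$. This contradicts $H_n\succeq f_n$.

The last assertion follows from sliding and sharpness. $\square$

## 6. Proof of Theorem 2

We prove two statements, which will also be used in Section 8. Let $D\subset\mathbb R$ satisfy $\operatorname{dist}(t,D)=o(|t|)$ as $|t|\to\infty$.

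(i) Theorem 2 holds if its hypothesis is assumed only for $t\in D$.

(ii) No front satisfies $X_u(t)/t\to+\infty$ as $t\to-\infty$ in $D$.

Let $u\not\equiv0$ be entire and fix $t_0$. Use the windows $[t_0-n,t_0]$ and the data $u(t_0-n)$, so that $f_n=u(t_0)$. Since $u(t_0,0)>0$, Lemma 7(a) with $M=\mathbb R$ shows that $\Sigma\ne\emptyset$.

For $|m|\le\lambda$ and $m^2+\hat a\tau>0$, define
$$\chi_m(\tau)=2\sqrt{(1+\tau)(m^2+\hat a\tau)}-2m .$$
If $m>0$, then $\chi_m(\tau)=c(m)\tau+O(\tau^2)$ as $\tau\to0$. If $m\le0$, then $\chi_m(\tau)/\tau\to\infty$ as $\tau\downarrow0$.

Let $m\in\Sigma$, let $\tau\neq0$ satisfy $m^2+\hat a\tau>0$, and choose $r_n\in D$ with $r_n=\tau T+o(T)$. For $0\le\ell<\chi_m(\tau)+2m$,
$$\hat a-m^2+\frac{\ell^2}{4(1+\tau)}<\hat a(1+\tau).$$
So Lemma 5 on $[s_n,r_n]$ gives $u(r_n,(\ell-2m)T)\to1$ along the subsequence defining $m$. Therefore
$$\chi_m(\tau)\le\limsup X_u(r_n)/T.\tag{17}$$

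*Proof of (i).* By (17), $\chi_m(\tau)\le c\tau$. Small positive $\tau$ excludes $m\le0$. Small $\tau$ of both signs then gives $c(m)=c$. Thus $\Sigma=\{\mu\}$ with $c(\mu)=c$.

The hypothesis excludes $u\equiv1$, so $0<u(t_0)<1$. If $d(u(t_0),\Phi_\mu(t_0))>0$, sliding gives (13) with fixed $\varepsilon,x,y,h$. This contradicts Proposition 9. So the distance is zero, and it is attained because $0<u(t_0,0)<1$. Hence $u(t_0)$ is a translate of $u_\mu(t_0)$ for every $t_0$. By uniqueness for the Cauchy problem, the translation does not depend on $t_0$.

*Proof of (ii).* For such a front, (17) with small $\tau<0$ excludes every $m>0$. Lemma 7(b) then gives $\Phi_\nu(t_0)\succeq u(t_0)$ for all $\nu\in(0,\lambda)$. Since $|\partial_x\Phi_\nu|\le\nu$, letting $\nu\to0$ shows that the constant $1/2$ is steeper than $u(t_0)$. This is impossible for a front. $\square$

## 7. Proof of Theorem 3

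Write $\kappa=\kappa_\phi$. Suppose that $\phi$ is not almost everywhere zero and that $\kappa(y)\to\infty$ as $y\to+\infty$. Both properties follow from $(C_\mu)$. For large $T$ define the finite nondecreasing function
$$\mathcal X(T)=\sup\Big\{y+2\sqrt{T(\hat aT-\kappa(y))}:\ \kappa(y)\le\hat aT\Big\}.$$
It depends only on $\phi$ and $\hat a$. Fixing one $y$ shows that $\liminf\mathcal X(T)/T\ge2\lambda$. Applying Lemma 5 to a near-maximizer shows that, on any sequence of windows,
$$0<\vartheta<1,\quad x_n=\mathcal X(\vartheta T)+o(T)\quad\Longrightarrow\quad S\phi(x_n)\to1.\tag{18}$$

**Lemma 10.** For such $\phi$, the second condition in $(C_\mu)$ holds if and only if $\mathcal X(T)/T\to c(\mu)$.

*Proof.* If $\kappa(y)=(\hat a-m^2)T$ with $m\ge0$, the quantity in the supremum is
$$y+2mT=c(\nu)T+\big(y-\kappa(y)/\nu\big)-(m-\nu)^2T/\nu\qquad(\nu>0).\tag{19}$$
It follows that $\limsup\mathcal X(T)/T\le c(\mu)$ if and only if
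$$\text{for every }\nu\in(0,\mu)\text{ there is }C_\nu\text{ with }\ \kappa(y)\ge\nu y-C_\nu\ \text{ for all }y.\tag{20}$$
Sufficiency is immediate from (19). For necessity, take $T=\kappa(y)/(\hat a-\nu^2)$ with $y$ large and $\kappa(y)$ finite. Condition (20) is in turn equivalent to $\int_x^\infty\phi\le e^{-\mu x+o(x)}$. This settles the case $\mu=\lambda$.

Let $\mu<\lambda$ and assume (20). Then $y-\kappa(y)/\mu\le o(T)$ uniformly on $\{\kappa\le\hat aT\}$. By (19) with $\nu=\mu$, we have $\mathcal X(T)/T\to c(\mu)$ exactly when there are points $y_T$ with
$$\kappa(y_T)\sim\mu y_T\sim(\hat a-\mu^2)T .$$
Such points give $\int_x^\infty\phi\ge e^{-\mu x-o(x)}$. Conversely, this lower bound and (20) imply that, for each $\varepsilon>0$, some unit interval in $[x,(1+\varepsilon)x]$ has mass at least $e^{-\mu x-o(x)}$. Letting $\varepsilon\to0$ slowly produces the points $y_T$. $\square$

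**Sufficiency in (a), and (b).** Assume $(C_\mu)$. On any sequence of windows use the data $\phi_n=\phi(\cdot+c(\mu)T)$. By (20) and (11), $\Sigma\subset\{\mu\}$. We show that $f_n$ is sharp, without using (14).

By (20), $g_1*\phi\le C'_\nu e^{-\nu x}$ for $\nu<\mu$. Thus $S\phi(x)\le e^{-\nu(x-c(\nu)T)+o(T)}$. Taking $\nu$ close to $\mu$ gives the required decay on the right.

On the left, we must show that $S\phi(x_n)\to1$ whenever $\limsup x_n/T<c(\mu)$. After passing to a subsequence there are two cases.

- If $x_n\le\lambda T$, the first condition in $(C_\mu)$ gives $y_n=\min(x_n,0)+O(1)$ with $\kappa(y_n)=O(1)$. Lemma 5 applies.
- Otherwise $x_n/T\to\vartheta c(\mu)$ with $0<\vartheta<1$. Then Lemma 10 and (18) apply.

Proposition 9, on the windows $[-T,0]$ and $[0,T]$ respectively, now gives sufficiency in (a), and (b).

**Necessity in (a).** Suppose $(C_\mu)$ fails. We find $T_n\to\infty$, *depending only on $\phi$, $\mu$ and $\hat a$*, such that
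$$\liminf_n\,d(S_{-T_n,0}\phi,\Phi_\mu(0))>0.\tag{21}$$

If the first condition fails, then $\liminf_{x\to-\infty}L_{-T,0}\phi(x)=0$ for every $T$. If $\kappa(y)\not\to\infty$, Lemma 5 gives $\limsup_{x\to\infty}S_{-T,0}\phi(x)\ge1/2$ for large $T$. In either situation any sequence works.

Otherwise Lemma 10 leaves two cases.

1. If $\liminf\mathcal X(T)/T<c(\mu)$, choose $\nu\in(\mu,\lambda)$ and $c'$ with $\liminf\mathcal X(T)/T<c'<c(\nu)$. Take $\tau>0$ small.
2. If $\limsup\mathcal X(T)/T>c(\mu)$, choose $\nu\in(0,\mu)$ and $c'$ with $c(\nu)<c'<\limsup\mathcal X(T)/T$. Take $\tau<0$ small.

In both cases $(c(\nu)-c')\tau>0$, so we may assume $\chi_\nu(\tau)>c'(\tau+\tau^2)$. There are $T_n\to\infty$ with
$$\mathcal X((1+\tau)T_n)-\mathcal X((1-\tau^2)T_n)\le c'(\tau+\tau^2)T_n.\tag{22}$$
If not, iterating the reverse inequality would bound $\mathcal X(T)-c'T$ from below in case 1 and from above in case 2. Either contradicts the choice of $c'$.

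Suppose (21) fails for this sequence. Along a subsequence there are $X_n$ such that
$$f_n=S_{-T_n,0}\phi(\cdot+X_n)\to\Phi_\mu(0)\quad\text{uniformly}.$$
By (18), $X_n\ge\mathcal X((1-\tau^2)T_n)$ for large $n$. Let $m$ be active for the data $\phi(\cdot+X_n)$, with $m^2+\hat a\tau>0$. The definition of $\mathcal X$ gives, along a further subsequence,
$$\mathcal X((1+\tau)T_n)\ge X_n+\chi_m(\tau)T_n-o(T_n).$$
With (22), this yields $\chi_m(\tau)<\chi_\nu(\tau)$. Observe that
$$\partial_m\chi_m(\tau)=\frac{2m\sqrt{1+\tau}}{\sqrt{m^2+\hat a\tau}}-2 .$$

In case 1 this derivative is nonpositive on $[-\lambda,\lambda]$, so $\Sigma\subset(\nu,\infty)$. Lemma 7(b) gives $\Phi_\mu(0)\succeq\Phi_{\nu'}(0)$ for $\mu<\nu'<\nu$.

In case 2 it is nonnegative on $[\nu,\lambda]$, so $\Sigma\subset(-\infty,\nu)$. Lemma 7(b) gives $\Phi_{\nu'}(0)\succeq\Phi_\mu(0)$ for $\nu<\nu'<\mu$.

Both conclusions contradict (7). Indeed, if $\mu_1<\mu_2<\mu_3\le\lambda$, then (7) and (8) give $\Phi_{\mu_3}\le\Phi_{\mu_2}=o(\Phi_{\mu_1})$ as $x\to\infty$. So $\Phi_{\mu_1}(0)$ is not steeper than $\Phi_{\mu_3}(0)$. This proves (21).

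**Proof of (c).** Let $u(t)=S_{0,t}\phi$ and fix $c'\in(2\lambda,c(\mu))$. Both $\min(\phi,1)$ and $u_\mu(0)$ satisfy $(C_\mu)$, and $u(t)\le1+\|\phi\|_\infty e^{-A(0,t)}$. The sharpness proved above shows that $u$ and $u_\mu$ tend to $1$ uniformly on $x\le c't$.

Given $\varepsilon>0$, each of the two initial data is at most $1+\varepsilon$ times the other, plus $C1_{(-\infty,R)}$ for some $C,R$. By (2),
$$u\le(1+\varepsilon)u_\mu+C_\varepsilon E_\lambda,\qquad u_\mu\le(1+\varepsilon)u+C_\varepsilon E_\lambda .$$
By (9), uniformly on $x\ge c't$,
$$E_\lambda/u_\mu\le e^{-\lambda(x-2\lambda t)+\mu(x-c(\mu)t)_++o(t)}\le e^{-\lambda(c'-2\lambda)t+o(t)}\to0 .$$
Since $\varepsilon$ is arbitrary, (c) follows. $\square$

## 8. Proof of Theorem 4

**Existence.** Work on the invariant set of full measure where (M) holds. Let $U_\mu(\cdot,\omega)$ be $\Phi_\mu(0,\cdot)$ for the coefficient $a(\theta_t\omega)$. The centred profiles were obtained by limits of solutions, by centring at level $1/2$, and by the monotone limit $\mu\uparrow\lambda$. These operations preserve measurability and commute with time shifts. Hence $\Phi_\mu(t,\cdot)=U_\mu(\cdot,\theta_t\omega)$. Theorem 1 gives the existence statement in (a), and (b).

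**Classification.** Let $U$ be any random front, with associated solution $u$, and put $X=X_u$. By translation invariance,
$$X(n+1)-X(n)=\Delta(\theta_n\omega)\qquad(n\in\mathbb Z),$$
where $\Delta(\omega)$ is the displacement of the rightmost half-level point from $U(\cdot,\omega)$ to $S_{0,1}U(\cdot,\omega)$.

The function $\Delta$ is measurable but need not be integrable, so we modify it by a coboundary. By Lemma 5, $X(n)\to+\infty$ as $n\to+\infty$. Thus
$$G(\omega)=-\min_{n\ge0}\sum_{k=0}^{n-1}\Delta(\theta_k\omega)$$
is finite and nonnegative almost surely. It satisfies $G=\max(0,\,G\circ\theta_1-\Delta)$, so
$$\tilde\Delta=\Delta+G-G\circ\theta_1\ge0 .$$
Birkhoff's theorem for nonnegative functions, applied to $\theta_1$ and its inverse, gives
$$\frac{X(n)-G(\theta_n\omega)}{n}\to c_\omega\in[0,\infty]\qquad\text{as }n\to\pm\infty .$$
The two limits agree because both equal the conditional expectation of $\tilde\Delta$ given the $\theta_1$-invariant sets.

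Again by Birkhoff's theorem, for almost every $\omega$ there is $R$ such that $D=\{n:G(\theta_n\omega)\le R\}$ has positive density in both directions. Therefore $\operatorname{dist}(t,D)=o(|t|)$, and $X(n)/n\to c_\omega$ along $D$.

Statement (ii) of Section 6 excludes $c_\omega=\infty$. Statement (i) then shows that $u$ is a translate of $u_{\mu(\omega)}$ for some $\mu(\omega)\in(0,\lambda]$. By (7) and (8), for every $t$,
$$\mu(\omega)=\min\Big\{\lambda,\ \liminf_{x\to\infty}\frac{-\log U(x,\theta_t\omega)}{x}\Big\}.$$
So $\mu(\omega)$ is measurable and invariant under the flow. By ergodicity it is almost surely constant. This proves (a).

**Attraction.** By stationarity, the random variables
$$d\big(S_{0,T}\phi,\,U_\mu(\cdot,\theta_T\omega)\big)\qquad\text{and}\qquad d\big(S_{-T,0}\phi,\,U_\mu(\cdot,\omega)\big)$$
have the same law. If $(C_\mu)$ holds, Theorem 3(a) gives convergence in probability, and Theorem 3(b) gives almost sure convergence when $\underline a>0$. If $(C_\mu)$ fails, then (21) holds almost surely along a deterministic sequence, which excludes convergence in probability. This proves (c). $\square$

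## References

- [Br] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983), no. 285.
- [GWZ] H. Guo, K. Wang, M. Zhou, *The Hamel–Nadirashvili conjecture for the Fisher–KPP equation*, arXiv:2610.27896.
- [HL] W. Hong, S. Liang, *Convergence of the derivative martingale for the branching random walk in time-inhomogeneous random environment*, arXiv:2306.15204.
- [HR] F. Hamel, L. Rossi, *Admissible speeds of transition fronts for nonautonomous monostable equations*, SIAM J. Math. Anal. 47 (2015); arXiv:1411.5808.
- [HZ] W. Hong, X. Zhang, *Fixed points with finite mean of the smoothing transform in random environments*, arXiv:1908.01552.
- [KM] S. Karlin, J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).
- [KPP] A. Kolmogorov, I. Petrovskii, N. Piskunov, *Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique*, Bull. Univ. État Moscou A 1 (1937).
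- [Kr] X. Kriechbaum, *Tightness for branching random walk in time-inhomogeneous random environment*, arXiv:2205.11643.
- [Mc] H. P. McKean, *Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov*, Comm. Pure Appl. Math. 28 (1975).
- [Na] G. Nadin, *Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).
- [NR] G. Nadin, L. Rossi, *Propagation phenomena for time heterogeneous KPP reaction-diffusion equations*, J. Math. Pures Appl. 98 (2012); arXiv:1104.3686.
- [Pr] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973).
- [Sh1] W. Shen, *Traveling waves in diffusive random media*, J. Dynam. Differential Equations 16 (2004).
- [Sh2] W. Shen, *Existence, uniqueness, and stability of generalized traveling waves in time dependent monostable equations*, J. Dynam. Differential Equations 23 (2011).
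- [Sh3] W. Shen, *Stability of transition waves and positive entire solutions of Fisher-KPP equations with time and space dependence*, Nonlinearity 30 (2017).
- [SS] R. B. Salako, W. Shen, *Long time behavior of random and nonautonomous Fisher-KPP equations. Part II. Transition fronts*, arXiv:1806.03508.
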